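\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{main}{Theorem}
\newtheorem*{theoA}{Theorem A}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}
\makeatletter\let\c@equation\c@theo\makeatother
\renewcommand{\thesubsection}{\thesection.\Alph{subsection}}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\wt}{wt}
\newcommand{\SG}{\mathfrak S}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\KC}{\mathcal K}
\newcommand{\LC}{\mathcal L}
\newcommand{\PC}{\mathcal P}
\newcommand{\DC}{\mathcal D}
\newcommand{\OC}{\mathcal O}
\newcommand{\ag}{\mathfrak a}
\newcommand{\bg}{\mathfrak b}
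\newcommand{\cg}{\mathfrak c}
\newcommand{\qg}{\mathfrak q}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Mantaci-Reutenauer algebras in any characteristic]
{Loewy length and Cartan matrix of Mantaci-Reutenauer algebras in any characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the Loewy length and the Cartan matrix of the Mantaci-Reutenauer algebra of $G\wr\SG_n$, for every finite abelian group $G\neq 1$ and in every characteristic. In type $B_n$ this confirms two conjectures of Bonnaf\'e: the Loewy length is $2n-1$ in characteristic $2$, and restriction is surjective over $\ZZ$.
\end{abstract}

\maketitle

Let $G$ be a non-trivial finite abelian group, let $G_n=G\wr\SG_n$ and let $R$ be a commutative ring. The group algebra $RG_n$ contains a coloured version of Solomon's descent algebra, discovered by Mantaci and Reutenauer \cite{MR}, which we denote by $R\Sigma'(G_n)$. When $G=\{\pm1\}$, the group $G_n$ is the Coxeter group $W_n$ of type $B_n$, and the representations of this algebra over a field $K$ of characteristic $p$ were studied by Bonnaf\'e \cite{Bon}, following \cite{BH}. He constructed a restriction morphism $K\Sigma'(W_n)\to K\Sigma'(W_{n-1})$ and proved its surjectivity for $p=0$. He showed that the Loewy length is $n$ for $p\ne2$, and lies between $n$ and $2n-1$ for $p=2$. For $p=0$ or $p$ large, he also showed that the Cartan matrix is unitriangular and embeds in the next one. He conjectured that restriction is always surjective and that $2n-1$ is the true value for $p=2$, and he checked both statements for $n\le5$.

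Here we prove these conjectures, and we obtain a sharp form of each of his four statements for every $G$ and every $p$. The simple modules will be labelled by certain partitions of $n$ whose parts are coloured by characters of $G$.

\begin{main}
Let $n\ge2$, let $K$ be a field of characteristic $p\ge0$ and let $L$ be the Loewy length of $KG$. In {\rm(c)} and {\rm(d)}, assume that $T^{|G|}-1$ splits over $K$.
\begin{itemize}
\item[(a)] The restriction morphism $R\Sigma'(G_n)\to R\Sigma'(G_{n-1})$ is surjective for every commutative ring $R$.
\item[(b)] The Loewy length of $K\Sigma'(G_n)$ is
$$\begin{cases}
nL & \text{if $G$ is not a $p$-group,}\\
(n-1)L+(L-1)/2 & \text{if $G$ is a $p$-group and $p$ is odd,}\\
(n-1)L+L' & \text{if $G$ is a $2$-group and $p=2$,}
\end{cases}$$
where $L'$ is the Loewy length of the group algebra of $\{g^2\mid g\in G\}$. In particular, $K\Sigma'(W_n)$ has Loewy length $2n-1$ if $p=2$.
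\item[(c)] Every Cartan invariant of $K\Sigma'(G_n)$ is the cardinality of an explicit set of multisets of Lyndon words. The Cartan matrix is unitriangular if and only if $p\nmid|G_n|$.
\item[(d)] Let $\lambda$ label a simple module and have exactly $m$ parts of size $1$ and trivial colour. The projective cover of this module remains projective after inflation to $K\Sigma'(G_{n+1})$ if and only if $p\nmid|G|(m+1)$. In this case its row in the Cartan matrix is only extended by zeros. Otherwise the corresponding diagonal entry strictly increases.
\end{itemize}
\end{main}

When $p\nmid|G_n|$, we also find all the powers of the radical, the quiver and the centre, and we decide when the algebra is hereditary. Thus Questions (2), (3) and (5) of \cite[\S10]{Bon} are answered. So are Questions (1) and ($2^+$) when $p\nmid|W_n|$, and the part of ($2^+$) about characteristic $2$.

Section 1 recalls the multiplication rule and draws a few consequences from it. Statement (a) is proved in Section 2, and the simple modules are classified in Section 3. Section 4, which contains the main argument, proves (b). Statements (c) and (d) are proved in Section 5. In Section 6 we compare our formulas with the tables of \cite{Bon}, and Section 7 lists what we leave open.

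Much of our method comes from the case $G=1$. For that case, the modular Loewy length is due to Atkinson and van Willigenburg \cite{AW}, and the analogue of (a) over any ring to Erdmann and Lim \cite[Theorem 3.1]{EL}. The Hopf algebra formalism is that of noncommutative symmetric functions \cite{NCSF}, extended to wreath products in \cite{BaH,NT}. Section 4 starts from two ideas of \cite[\S7]{Bon}, a filtration by the number of parts and the powers of a commutator; both have to be modified to make the bounds meet. In \S\ref{good} and \S\ref{series} we add colours to results of Garsia and Reutenauer \cite{GR} and of Blessenohl and Laue \cite{BL} (see also \cite[\S3]{NST}). The idempotents used there are not new: see Bastidas, Brauner and Saliola \cite{BBS}, who generalize a construction of Vazirani for $W_n$. Margolis and Steinberg \cite{MS} computed the quiver of a larger algebra, Hsiao's semigroup algebra \cite{Hs}, whose $\SG_n$-invariants are anti-isomorphic to ours. We know of no earlier proof of the two conjectures, nor of an earlier form of (b) for $|G|>2$.

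\tableofcontents

\section{Notation, preliminaries}

\subsection{General notation}
Put $B_r=R[G^r]=(RG)^{\otimes r}$ and $B=B_1$. The augmentation of any group algebra is written $\e$. For $\beta\in B$, let $\beta^{(i)}\in B_r$ be the tensor with $\beta$ in position $i$ and $1$ elsewhere. We set $z=\sum_{g\in G}g$. If $I$ is an ideal of a ring and $k\le0$, then $I^k$ means the whole ring.

The number of parts of a composition $C$ is $\ell(C)$. If $D$ refines $C$, let $\delta_{C,D}:B_{\ell(C)}\to B_{\ell(D)}$ be the algebra morphism which repeats the $i$-th coordinate of an element of $G^{\ell(C)}$ once for each piece into which $D$ cuts the $i$-th part of $C$. We abbreviate $\delta_{C,(1^n)}$ to $\delta_C$.

\subsection{The algebra}
Write $G_n=\SG_n\ltimes G^n$, with $\sigma^{-1}(g_1,\dots,g_n)\sigma=(g_{\sigma(1)},\dots,g_{\sigma(n)})$. For a composition $C=(c_1,\dots,c_r)$ of $n$, let $x_C$ be the sum of the permutations which increase on each of the consecutive intervals of lengths $c_1,\dots,c_r$. For $\beta\in B_r$, put
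$$x_C(\beta)=x_C\,\delta_C(\beta)\in RG_n.$$
The elements $x_C(g)$, for $g\in G^{\ell(C)}$, are linearly independent. Their span is $R\Sigma'(G_n)$, which we abbreviate to $A_n$. For $G=\{\pm1\}$ this is the algebra of \cite{BH,Bon}, although a different basis is used there. We write $x_m(\beta)$ for $x_{(m)}(\beta)$, so that $x_m=x_m(1)$ is the identity of $A_m$. By convention $A_0=R$ and $x_0(g)=1$.

Concatenation of compositions and of colours defines a second product $\star$ on $A=\bigoplus_{n\ge0}A_n$. It makes $A$ the free associative algebra on the $x_m(g)$, for $m\ge1$ and $g\in G$. Juxtaposition and ordinary powers will refer to the product of $RG_n$, whereas $[u,v]=u\star v-v\star u$.

\begin{theoA}[{\cite[Corollary 6.8, Theorem 6.9]{MR}; see also \cite{Hs}}]
The module $A_n$ is a subalgebra of $RG_n$. If $C$ and $D$ are compositions of $n$ with $r$ and $s$ parts, and if $g\in G^r$ and $h\in G^s$, then
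$$x_D(h)\,x_C(g)=\sum x_{m_{11}}(g_1h_1)\star x_{m_{12}}(g_1h_2)\star\dots\star x_{m_{rs}}(g_rh_s).$$
The sum is over the $r\times s$ matrices $(m_{ij})$ of non-negative integers with row sums $C$ and column sums $D$, and each matrix is read row by row.
\end{theoA}

\subsection{The coproduct}
Let $\Delta:A\to A\otimes A$ be the morphism of $\star$-algebras such that $\Delta x_m(g)=\sum_{i+j=m}x_i(g)\otimes x_j(g)$. It is coassociative and cocommutative. Let $\Delta_{i,j}:A_{i+j}\to A_i\otimes A_j$ be its components, and write $\Delta_{i,j}(y)=\sum y'\otimes y''$. Cutting the matrices of Theorem A between two rows gives the \emph{splitting formula}
\begin{equation}\label{split}
y\,(u\star v)=\sum (y'u)\star(y''v)\qquad(y\in A_{i+j},\ u\in A_i,\ v\in A_j).
\end{equation}
The map $\star:A_i\otimes A_j\to A_{i+j}$ is injective. Hence \eqref{split} shows that $\Delta_{i,j}$ is an algebra morphism for the group algebra products.

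\subsection{Triangularity}
Let $y\in A_n$. By Theorem A, and because $x_C(\beta)=x_C\delta_C(\beta)$, there are unique elements $\gamma_{C,D}(y)\in B_{\ell(D)}$ such that
\begin{equation}\label{triang}
y\,x_C(\beta)=\sum_{D\text{ refines }C}x_D\bigl(\gamma_{C,D}(y)\,\delta_{C,D}(\beta)\bigr)
\qquad\text{for all }\beta\in B_{\ell(C)}.
\end{equation}
It follows that $\gamma_C=\gamma_{C,C}:A_n\to B_{\ell(C)}$ is an algebra morphism. It is computed from the matrices with one non-zero entry in each row. So, if $C=(c_1,\dots,c_r)$ and $D=(d_1,\dots,d_s)$, then
\begin{equation}\label{gamma}
\gamma_C(x_D(h))=\sum_f\,(h_{f(1)},\dots,h_{f(r)}),
\end{equation}
where $f$ runs over the maps $\{1,\dots,r\}\to\{1,\dots,s\}$ with $\sum_{f(i)=j}c_i=d_j$ for all $j$.

Let $\LC^r\subset A$ be the span of the $x_C(g)$ with $\ell(C)\ge r$, and let $\KC_n$ be the two-sided ideal $\bigcap_C\Ker\gamma_C$ of $A_n$.

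\begin{lem}\label{ideal}
{\rm(a)} We have $\KC_n(\LC^r\cap A_n)\subset\LC^{r+1}$ and $\LC^{n+1}\cap A_n=0$.

{\rm(b)} If $u$, $v$, $w$ are homogeneous of total degree $n$, then $u\star[v,w]\in\KC_n$.

{\rm(c)} If $2=0$ in $R$, then $x_{n-2}\star x_1\star x_1\in\KC_n$.
\end{lem}

\begin{proof}
Statement (a) follows from \eqref{triang}. Permuting the pairs $(d_j,h_j)$ does not change \eqref{gamma}, which gives (b). In (c), exchanging the values $s-1$ and $s$ is an involution without fixed point on the maps $f$, and it preserves the terms of \eqref{gamma}.
\end{proof}

\section{Restriction morphisms}

Let $\partial$ be the derivation of $(A,\star)$ such that $\partial x_m(g)=x_{m-1}(g)$. On $A_n$ it is equal to $(\Id\otimes\e)\circ\Delta_{n-1,1}$, where $A_1$ is identified with $B$. So $\partial:A_n\to A_{n-1}$ is an algebra morphism, the \emph{restriction morphism}.

Put $\omega=x_1(z)$. Since $\beta z=\e(\beta)z$ for $\beta\in B$, the splitting formula and cocommutativity give
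\begin{equation}\label{res}
y\,(u\star\omega)=(\partial(y)u)\star\omega,\qquad y\,(\omega\star u)=\omega\star(\partial(y)u)
\end{equation}
for $y\in A_n$ and $u\in A_{n-1}$.

For $G=\{\pm1\}$, the element denoted by $x_{(n-1,-1)}$ in \cite{Bon} is $x_{n-1}\star\omega$, and $x_{(n-1,-1)}u=u\star\omega$ for $u\in A_{n-1}$. So \eqref{res} gives $y\,x_{(n-1,-1)}=x_{(n-1,-1)}\partial(y)$. This identity characterizes the morphism $\Res^n_{n-1}$ of \cite[\S5]{Bon}, which is therefore $\partial$. By transitivity, $\Res_k^n=\partial^{n-k}$.

\begin{theo}\label{surj}
For every commutative ring $R$ and every $n\ge2$, the morphism $\partial:A_n\to A_{n-1}$ is surjective.
\end{theo}

\begin{proof}
The module $A_{n-1}$ is spanned by the elements $x_c(g)\star v$ with $c\ge1$ and $v\in A_{n-1-c}$. We have $\partial^jv=0$ for large $j$, and a telescoping sum gives
$$\partial\Bigl(\sum_{j\ge0}(-1)^j\,x_{c+j+1}(g)\star\partial^jv\Bigr)=x_c(g)\star v.\qedhere$$
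\end{proof}

\section{Simple modules, radical}

\begin{quotation}
\noindent{\bf Hypothesis.} \emph{In the rest of the paper, $R=K$ is a field of characteristic $p\ge0$ over which $T^{|G|}-1$ splits. We put $J_r=\Rad B_r$ and $J=J_1$.}
\end{quotation}

This costs nothing in statement (b) of the Theorem. Indeed, our algebras are defined over the prime field, which is perfect, so their Loewy lengths depend only on $p$.

\subsection{Radical}
The ideal $\KC_n$ is nilpotent by Lemma \ref{ideal}(a), and $A_n/\KC_n$ embeds in the commutative algebra $\prod_CB_{\ell(C)}$. Therefore
\begin{equation}\label{rad}
\Rad A_n=\{y\mid y\text{ is nilpotent}\}=\{y\mid\gamma_C(y)\in J_{\ell(C)}\text{ for all }C\}.
\end{equation}
A surjective morphism of finite dimensional algebras maps the radical onto the radical. So Theorem \ref{surj} gives
\begin{equation}\label{radsurj}
\partial(\Rad A_n)=\Rad A_{n-1}.
\end{equation}

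\subsection{Simple modules}
Let $\hat G=\Hom(G,\mathbb C^\times)$ and $\xi=e^{2i\pi/|G|}$. We fix a ring morphism $\ZZ[\xi]\to K$, through which characters take values in $K$. The elements of $\Omega=\ZZ_{>0}\times\hat G$ are called \emph{letters}. The letter $(c,\chi)$ has \emph{size} $c$ and \emph{colour} $\chi$, and letters are added by the rule $(c,\chi)+(c',\chi')=(c+c',\chi\chi')$. Let $\Lambda(n)$ be the set of multisets of letters of total size $n$. The number of letters of $\lambda\in\Lambda(n)$ is $\ell(\lambda)$.

For $\lambda=\{(c_1,\chi_1),\dots,(c_r,\chi_r)\}$, put
$$\pi_\lambda=(\chi_1\otimes\dots\otimes\chi_r)\circ\gamma_{(c_1,\dots,c_r)}:A_n\to K,$$
and let $\DC_\lambda$ be the corresponding module of dimension one. For any $h_1,\dots,h_s\in G$, formula \eqref{gamma} says that
\begin{equation}\label{gen}
\sum_{d_1+\dots+d_s=n}\pi_\lambda\bigl(x_{d_1}(h_1)\star\dots\star x_{d_s}(h_s)\bigr)T_1^{d_1}\cdots T_s^{d_s}
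=\prod_{(c,\chi)\in\lambda}\Bigl(\sum_{j=1}^s\chi(h_j)T_j^c\Bigr),
\end{equation}
where the $d_j$ may be zero. In particular $\pi_\lambda$ does not depend on the order of the letters.

If $p=0$, put $\lambda_{p'}=\lambda$. If $p>0$, obtain $\lambda_{p'}$ from $\lambda$ by replacing each letter $(p^kc,\chi)$, where $p\nmid c$, with $p^k$ copies of $(c,\psi)$. Here $\psi$ is the unique character of order prime to $p$ such that the order of $\chi\psi^{-p^k}$ is a power of $p$. Let $\Lambda_{p'}(n)=\{\lambda\in\Lambda(n)\mid\lambda_{p'}=\lambda\}$. For $G=\{\pm1\}$, the following result is contained in \cite[\S6]{Bon}, with other labels.

\begin{prop}\label{simples}
We have $\pi_\lambda=\pi_{\lambda_{p'}}$. The $\DC_\lambda$, for $\lambda\in\Lambda_{p'}(n)$, are pairwise non-isomorphic, and every simple $A_n$-module is isomorphic to one of them.
\end{prop}

\begin{proof}
The equality follows from \eqref{gen} and the additivity of the $p$-th power map. By \eqref{rad}, the kernels of the $\pi_\lambda$ intersect in $\Rad A_n$, so there is no other simple module.

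Now let $(h_j)$ list each element of $G$ three times, and consider the forms $\sum_j\chi(h_j)T_j^c$ with $p$ dividing neither $c$ nor the order of $\chi$. They are pairwise non-proportional. They are also irreducible, because they define smooth projective hypersurfaces of positive dimension. By unique factorization, \eqref{gen} determines $\lambda\in\Lambda_{p'}(n)$.
\end{proof}

Let $\iota$ be the letter of size $1$ and trivial colour, and put $\tau(\lambda)=\lambda\cup\{\iota\}$. Applying \eqref{gen} to $\tau(\lambda)$ multiplies the right-hand side by $\sum_jT_j$. Hence
\begin{equation}\label{tau}
\pi_{\tau(\lambda)}=\pi_\lambda\circ\partial.
\end{equation}

\section{Loewy length}

Write $G=P\times H$, where $P$ is the Sylow $p$-subgroup ($P=1$ if $p=0$). Write $P$ as a direct product of non-trivial cyclic groups $\langle t_i\rangle$ of orders $q_i$. Then $KP$ is the algebra of polynomials in the $t_i-1$ modulo the relations $(t_i-1)^{q_i}=0$, and $KH$ is a product of copies of $K$. Thus
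$$L=1+\sum_i(q_i-1)\qquad\text{and}\qquad J_r^{\,r(L-1)+1}=0.$$
Put $M=\sum_i\lfloor(q_i-1)/2\rfloor$. If $p$ is odd, then $M=(L-1)/2$. If $p=2$ and $H=1$, then $M+1=L'$. So statement (b) of the Theorem reads as follows.

\begin{theo}\label{loewy}
Let $n\ge2$. The Loewy length of $A_n$ is $nL$ if $H\ne1$. If $H=1$, it is $(n-1)L+M$ for $p$ odd, and $(n-1)L+M+1$ for $p=2$.
\end{theo}

\begin{proof}
We prove the upper bounds in two steps, and the lower bounds in two more.

\medskip
$\bullet$ \emph{First step: a general upper bound.} For $k\ge0$, let
$$F^k=\bigoplus_Cx_C\bigl(J_{\ell(C)}^{\,k+1-\ell(C)}\bigr)\subset A_n.$$
Then $F^0=A_n$ and $F^{nL}=0$. Let $y\in\Rad A_n$. In \eqref{triang}, the term $D=C$ is multiplied by $\gamma_C(y)\in J_{\ell(C)}$. The other terms have $\ell(D)>\ell(C)$, and $\delta_{C,D}(J_{\ell(C)})\subset J_{\ell(D)}$. So $yF^k\subset F^{k+1}$, and the Loewy length is at most $nL$.

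\medskip
$\bullet$ \emph{Second step: the upper bound for $p$-groups.} Assume that $H=1$, so that $J_r=\Ker\e$. We shall shrink the component of $F^k$ indexed by $(1^n)$.

For $1\le i<n$, let $C_i=(1^{i-1},2,1^{n-i-1})$ and let $s_i$ be the transposition $(i,i+1)$. Let $\qg$ be the ideal of $B$ generated by the $(g-1)^2$, $g\in G$. Let $\ag_i$ be the ideal of $B_n$ generated by $\delta_{C_i}(J_{n-1})$, and let $\bg_i$ be the ideal generated by $\ag_i$ and $\qg^{(i)}$. Finally, put $\cg=B_n$ if $p=2$, and $\cg=J_n$ if $p$ is odd. We claim that, for all $y\in\Rad A_n$ and all $i$,
\begin{equation}\label{claims}
\gamma_{(1^n)}(y)\in\bg_i\qquad\text{and}\qquad\gamma_{C_i,(1^n)}(y)\in\cg.
\end{equation}

By \eqref{gamma}, the element $\gamma_{(1^n)}(y)$ is invariant under $s_i$. So it is a linear combination of elements of $G^n$ fixed by $s_i$ and of sums $g+s_igs_i$. The former are congruent to $1$ modulo $\ag_i$. The latter are congruent to $(t+t^{-1})^{(i)}$, where $t=g_ig_{i+1}^{-1}$, and $t+t^{-1}-2=t^{-1}(t-1)^2\in\qg$. Hence $\gamma_{(1^n)}(y)$ is congruent modulo $\bg_i$ to its augmentation, which is $0$. This is the first claim.

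For the second, we may assume that $p$ is odd. Let $\bar y$ be the image of $y$ in $K\SG_n$, and let $\eta=\e(\gamma_{C_i,(1^n)}(y))$. Since $\e(\gamma_{C_i}(y))=0$, formula \eqref{triang} gives $\bar y\,x_{C_i}=\eta\,x_{(1^n)}$. Multiplying on the right by $1+s_i$, we get $\bar y\,x_{(1^n)}=2\eta\,x_{(1^n)}$. As $\bar y$ is nilpotent, $\eta=0$. This proves \eqref{claims}.

Now set $N^k=B_n$ for $k\le n-2$, and $N^k=\sum_i\bg_i^{\,k+1-n}\cg$ for $k\ge n-1$. Put
$$\tilde F^k=x_{(1^n)}(N^k)\oplus\bigoplus_{\ell(C)<n}x_C\bigl(J_{\ell(C)}^{\,k+1-\ell(C)}\bigr).$$
Then $\tilde F^0=A_n$. Let us show that $y\tilde F^k\subset\tilde F^{k+1}$ for $y\in\Rad A_n$. Take $x_C(\beta)\in\tilde F^k$. By the first step, we need only consider the coefficient $\gamma_{C,(1^n)}(y)\delta_C(\beta)$ of $x_{(1^n)}$ in $y\,x_C(\beta)$. We may assume that $d=k+2-n\ge0$, and we must show that this coefficient lies in $N^{k+1}=\sum_i\bg_i^d\cg$.
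\begin{itemize}
\item[--] If $C=(1^n)$, this follows from the first claim when $d\ge1$, and from $\gamma_{(1^n)}(y)\in J_n\subset\cg$ when $d=0$.
\item[--] If $C=C_i$, then $\delta_C(\beta)\in\ag_i^d$, and the second claim applies.
\item[--] If $\ell(C)\le n-2$, then $\beta\in J_{\ell(C)}^{d+1}$ and some $C_i$ refines $C$. So $\delta_C(\beta)\in\ag_i^{d+1}\subset\bg_i^d\cg$.
\end{itemize}

It remains to see when $\tilde F^k$ vanishes. The components with $\ell(C)<n$ are zero for $k\ge(n-1)L$. The group $G^n$ is the direct product of $\delta_{C_i}(G^{n-1})$ and of its $i$-th factor. Under the resulting isomorphism $B_n\simeq B_{n-1}\otimes B$, we have
$$\bg_i^d=\sum_{j+l=d}J_{n-1}^j\otimes\qg^l,$$
and only the terms with $j\le(n-1)(L-1)$ can be non-zero.

If $p=2$, then $\qg$ is generated by the squares of the generators $t_1-1,t_2-1,\dots$ of $J$, so $\qg^{M+1}=0$. Hence $\bg_i^d=0$ for $d=(n-1)(L-1)+M+1$, and $\tilde F^{(n-1)L+M+1}=0$.

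If $p$ is odd, take $d=(n-1)(L-1)+M$. The non-zero terms have $l\ge M$, so $j+2l\ge d+M=n(L-1)$. As $\qg\subset J^2$, we get $\bg_i^d\cg\subset J_n^{n(L-1)+1}=0$. Hence $\tilde F^{(n-1)L+M}=0$. All the upper bounds are proved.

\medskip
$\bullet$ \emph{Third step: reduction of the lower bound to degree $2$.} Let $G$ be arbitrary again. Let $\beta_1,\dots,\beta_{L-1}\in J$ list each $t_i-1$ exactly $q_i-1$ times. Let $z_P$ and $z_H$ be the sums of the elements of $P$ and of $H$. Then $z_P=\beta_1\cdots\beta_{L-1}$ and $z=z_Pz_H$. For $m\ge2$ and $\beta\in J$, define elements of $A_m$ by
$$v_m(\beta)=x_{m-1}\star x_1(\beta),\qquad
a_m=v_m(\beta_1)\cdots v_m(\beta_{L-1})\,[x_{m-1},x_1(z_H)].$$
By \eqref{gamma}, we have $\gamma_C(v_m(\beta))=\sum_{c_i=1}\beta^{(i)}$. So $v_m(\beta)\in\Rad A_m$, and Lemma \ref{ideal}(b) gives
$$a_m\in\KC_m\cap(\Rad A_m)^L.$$

Put $\Theta(u)=[u,\omega]$. Then $\Theta(\LC^r)\subset\LC^{r+1}$, and \eqref{res} gives $y\,\Theta(u)=\Theta(\partial(y)u)$. Let $m\ge3$. Since $\e(\beta)=0$, we have $\partial v_m(\beta)=v_{m-1}(\beta)$. Since scalars are $\star$-central, we have $\partial[x_{m-1},x_1(z_H)]=[x_{m-2},x_1(z_H)]$. So $\partial a_m=a_{m-1}$. Moreover $\gamma_{(m-1,1)}(v_m(\beta))=1\otimes\beta$ and $\gamma_{(1,m-1)}(v_m(\beta))=\beta\otimes1$, so \eqref{triang} gives $a_m\equiv\Theta(x_{m-1})$ modulo $\LC^3$. We deduce that
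\begin{equation}\label{power}
a_n^k\equiv\Theta^k(x_{n-k})\pmod{\LC^{k+2}}\qquad(0\le k\le n-2).
\end{equation}
Indeed, this is clear for $k=0$. If it holds for some $k\le n-3$, then Lemma \ref{ideal}(a) shows that, modulo $\LC^{k+3}$,
$$a_n^{k+1}\equiv a_n\Theta^k(x_{n-k})=\Theta^k(a_{n-k})\equiv\Theta^{k+1}(x_{n-k-1}).$$
Since $\KC_n$ annihilates $\LC^n\cap A_n$, the case $k=n-2$ of \eqref{power} gives the equality
\begin{equation}\label{exact}
y\,a_n^{n-2}=\Theta^{n-2}(\partial^{n-2}y)\qquad(y\in\KC_n).
\end{equation}

Next we find the kernel of $\Theta$. Choose homogeneous free generators of $(A,\star)$, one of which is $\omega$. Suppose that $u$ involves words which are not $\star$-powers of $\omega$, and let $w$ be one of these with the largest number of initial factors $\omega$. Then $\omega\star w$ occurs in $\omega\star u$ but not in $u\star\omega$. So $\Ker\Theta$ is spanned by the $\star$-powers of $\omega$. No such power occurs in an element of the image of $\Theta$, so $\Ker\Theta^j=\Ker\Theta$ for $j\ge1$. In particular
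\begin{equation}\label{kernel}
A_2\cap\Ker\Theta^{n-2}\subset K\,x_{(1,1)}(z\otimes z).
\end{equation}

Call $\kappa\in B_2$ \emph{admissible} if $\kappa=\alpha\otimes\alpha'-\alpha'\otimes\alpha$ with $\alpha,\alpha'\in B$, or if $p=2$ and $\kappa=1$. In both cases $\partial x_{(1,1)}(\kappa)=0$. So the element $w=x_{n-2}\star x_{(1,1)}(\kappa)$ satisfies $\partial^{n-2}w=x_{(1,1)}(\kappa)$, and $w\in\KC_n$ by Lemma \ref{ideal}. Let $\Gamma=\gamma_{(1,1)}(\Rad A_2)$, and let $\rho_1,\dots,\rho_s\in\Gamma$. By \eqref{radsurj}, there are $y_j\in\Rad A_n$ with $\gamma_{(1,1)}(\partial^{n-2}y_j)=\rho_j$. Then \eqref{exact} gives
$$y_1\cdots y_s\,w\,a_n^{n-2}=\Theta^{n-2}\bigl(x_{(1,1)}(\rho_1\cdots\rho_s\kappa)\bigr).$$
The left-hand side lies in $(\Rad A_n)^{(n-2)L+s+1}$. In view of \eqref{kernel}, we have proved:
\begin{quotation}
$(*)$ \emph{If $\kappa$ is admissible, $\rho_1,\dots,\rho_s\in\Gamma$ and $\rho_1\cdots\rho_s\kappa\notin K(z\otimes z)$, then the Loewy length of $A_n$ is at least $(n-2)L+s+2$.}
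\end{quotation}

\medskip
$\bullet$ \emph{Fourth step: the computation in degree $2$.} Write $\delta=\delta_{(2)}:B\to B_2$. For $\alpha\in B$ and $\beta\in J$, the elements $x_2(\beta)$ and $x_{(1,1)}(\alpha\otimes\beta)$ lie in $\Rad A_2$ by \eqref{rad}. So $\Gamma$ contains $\delta(\beta)$ and $\alpha\otimes\beta+\beta\otimes\alpha$.

Suppose first that $H\ne1$. Choose distinct primitive idempotents $e,e'$ of $KH$, and let $\kappa=e\otimes e'-e'\otimes e$. Multiply $\kappa$ by the $s=2(L-1)$ elements
$$e\beta_j\otimes e'+e'\otimes e\beta_j,\qquad e\otimes e'\beta_j+e'\beta_j\otimes e\qquad(1\le j\le L-1)$$
of $\Gamma$. The result is $ez_P\otimes e'z_P-e'z_P\otimes ez_P$. Its component in the block $eB\otimes e'B$ is non-zero, whereas that of $z\otimes z$ is zero. So $(*)$ gives the bound $nL$.

Suppose now that $H=1$. Then $\delta(z)=\delta(\beta_1)\cdots\delta(\beta_{L-1})$ is a product of $L-1$ elements of $\Gamma$. The linear map $\phi:B\to B_2$, $\alpha\mapsto\delta(z)(\alpha\otimes1)$, is injective and sends $z$ to $z\otimes z$. We have $\delta(z)(1\otimes g)=\delta(z)(g^{-1}\otimes1)$. So the element $\nu_i=(t_i-1)\otimes1+1\otimes(t_i-1)$ of $\Gamma$ satisfies
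$$\nu_i\,\phi(\alpha)=\phi\bigl(t_i^{-1}(t_i-1)^2\alpha\bigr).$$

If $p=2$, take $\kappa=1$. Multiply it by $\delta(z)$, and by each $\nu_i$ to the power $q_i/2-1$. This uses $s=L-1+M$ elements of $\Gamma$. The result is $\phi(\alpha)$, where $\alpha$ is a unit times $\prod_i(t_i-1)^{q_i-2}$.

If $p$ is odd, take $\kappa=t_1\otimes1-1\otimes t_1$. Then $\delta(z)\kappa=\phi(t_1-t_1^{-1})$, and $t_1-t_1^{-1}$ is a unit times $t_1-1$. Multiply further by $\nu_1^{(q_1-3)/2}$, and by $\nu_i^{(q_i-1)/2}$ for each $i>1$. This uses $s=L-2+M$ elements of $\Gamma$ in all. The result is $\phi(\alpha)$, where $\alpha$ is a unit times $(t_1-1)^{q_1-2}\prod_{i>1}(t_i-1)^{q_i-1}$.

In both cases $(t_1-1)\alpha\ne0$, so $\alpha\notin Kz$ and $\phi(\alpha)\notin K(z\otimes z)$. Now $(*)$ gives the bounds $(n-1)L+M+1$ and $(n-1)L+M$ respectively. The theorem is proved.
\end{proof}

\begin{coro}\label{cyclic}
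Let $n\ge2$, let $G$ be cyclic of order $r\ge2$, and let $q$ be the order of its Sylow $p$-subgroup. The Loewy length of $A_n$ is $nq$ if $q<r$, and $(n-1)q+\lfloor q/2\rfloor$ if $q=r$. For $r=p=2$, it is $2n-1$.
\end{coro}

\section{Projective modules, Cartan matrix}

Let $\PC_\lambda$ be the projective cover of $\DC_\lambda$. Order $\Omega$ totally. A \emph{Lyndon word} is a non-empty word on $\Omega$ which is lexicographically smaller than each of its proper rotations. The \emph{weight} of a word is the sum of its letters. For $\lambda,\mu\in\Lambda(n)$, let $c_{\lambda\mu}$ be the number of multisets of Lyndon words whose weights form the multiset $\lambda$ and whose letters, taken all together, form the multiset $\mu$. Clearly
\begin{equation}\label{unitri}
c_{\lambda\lambda}=1,\qquad\text{and}\qquad c_{\lambda\mu}=0\ \text{ if $\mu\ne\lambda$ and $\ell(\mu)\le\ell(\lambda)$.}
\end{equation}

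\subsection{Projective modules when $p\nmid|G_n|$}\label{good}
In this subsection and the next one, we assume that $n!\,|G|$ is invertible in $K$, and all $\star$-products have degree at most $n$.

The series $\sum_mx_m(g)$ is group-like for $\Delta$. So the components
$$\varphi_m(g)=\sum_{|C|=m}\frac{(-1)^{\ell(C)-1}}{\ell(C)}\,x_C(g,\dots,g)=\varphi_m(1)\,x_m(g)\qquad(1\le m\le n)$$
of its $\star$-logarithm are primitive. Let $e_\chi=|G|^{-1}\sum_g\chi(g)^{-1}g$. To a letter $a=(m,\chi)$ we attach the primitive element
$$\zeta_a=\varphi_m(1)\,x_m(e_\chi)\equiv x_m(e_\chi)\pmod{\LC^2}.$$
By this congruence, the $\star$-words in the $\zeta_a$ form a basis of $A$ in degrees at most $n$. A \emph{Lie monomial} is an iterated bracket of elements $\zeta_a$. It is primitive, and its weight $\wt$ is the sum of its letters.

Right multiplication by $x_m(g)$ in each degree $m$ is an automorphism of $(A,\star)$, which multiplies $\zeta_{(c,\chi)}$ by $\chi(g)$. So it multiplies a Lie monomial of weight $(m,\chi)$ by $\chi(g)$. For Lie monomials $Y_1,\dots,Y_k$, put
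$$(Y_1,\dots,Y_k)=\frac1{k!}\sum_{\sigma\in\SG_k}Y_{\sigma(1)}\star\dots\star Y_{\sigma(k)}.$$

\begin{lem}\label{subst}
If both factors have degree $n$, then
$$(Y_1,\dots,Y_k)\,(\zeta_{a_1}\star\dots\star\zeta_{a_r})=\sum_\sigma Y_{\sigma(1)}\star\dots\star Y_{\sigma(r)},$$
where $\sigma$ runs over the bijections $\{1,\dots,r\}\to\{1,\dots,k\}$ such that $\wt Y_{\sigma(j)}=a_j$ for all $j$.
\end{lem}

\begin{proof}
Adjoin commuting scalars $T_1,\dots,T_k$ with $T_i^2=0$. The element $U=\exp_\star(\sum T_iY_i)$ is group-like; let $U_m$ be its component of degree $m$. By \eqref{split}, we have $U_mx_C=U_{c_1}\star\dots\star U_{c_l}$ for every composition $C=(c_1,\dots,c_l)$ of $m$. So $U_m\varphi_m(1)$ is the component of degree $m$ of $\log_\star U=\sum T_iY_i$. Hence $U_m\zeta_a=\sum_{\wt Y_i=a}T_iY_i$ for every letter $a$ of size $m$. Using \eqref{split} again, we find that $U_n(\zeta_{a_1}\star\dots\star\zeta_{a_r})$ is the $\star$-product of these sums for $a=a_1,\dots,a_r$. Now take the coefficient of $T_1\cdots T_k$.
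\end{proof}

Let $A_{\lambda\mu}$ be the span of the $(Y_1,\dots,Y_k)$ whose weights form $\lambda$ and whose letters form $\mu$. Recall that the standard bracketings of the Lyndon words form a basis of the free Lie ring, and that their non-increasing products form a basis of the free associative ring \cite[Chapters 4 and 5]{Re}. A symmetrized product of $k\le n$ of them differs from the ordered product by a combination of ordered products with fewer factors. So the symmetrized products form a basis as well, and
$$A_n=\bigoplus_{\lambda,\mu}A_{\lambda\mu},\qquad\dim A_{\lambda\mu}=c_{\lambda\mu}.$$
For $\lambda=\{a_1,\dots,a_k\}$, let $\lambda!$ be the product of the factorials of the multiplicities in $\lambda$, and put $E_\lambda=(\zeta_{a_1},\dots,\zeta_{a_k})/\lambda!$.

\begin{prop}\label{peirce}
The $E_\lambda$ are orthogonal primitive idempotents with sum $1$. We have $A_nE_\lambda\simeq\PC_\lambda$ and $E_\mu A_nE_\lambda=A_{\lambda\mu}$. In particular $[\PC_\lambda:\DC_\mu]=c_{\lambda\mu}$.
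\end{prop}

\begin{proof}
Let $y\in A_{\lambda\mu}$. By Lemma \ref{subst}, the product $yE_\nu$ is $y$ if $\nu=\lambda$ and $0$ otherwise, while $E_\nu y$ is $y$ if $\nu=\mu$ and $0$ otherwise. Since $A_{\lambda\lambda}=KE_\lambda$, it only remains to check that $\pi_\lambda(E_\lambda)=1$. If $a_i=(c_i,\chi_i)$, then $\zeta_{a_1}\star\dots\star\zeta_{a_k}$ is congruent to $x_{(c_1,\dots,c_k)}(e_{\chi_1}\otimes\dots\otimes e_{\chi_k})$ modulo $\LC^{k+1}$. By \eqref{triang}, the algebra $A_n$ acts on its class through $\pi_\lambda$. This class is non-zero and is fixed by $E_\lambda$.
\end{proof}

\subsection{Loewy series, quiver, centre}\label{series}
Let $A^{(k)}$ be the sum of the $A_{\lambda\mu}$ with $\ell(\mu)-\ell(\lambda)=k$. By Proposition \ref{peirce} and \eqref{unitri}, this is a non-negative grading of the algebra $A_n$, with $A^{(0)}=\bigoplus_\lambda KE_\lambda$.

\begin{theo}\label{layers}
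If $p\nmid|G_n|$, then $(\Rad A_n)^k=\bigoplus_{j\ge k}A^{(j)}$. So all the composition factors $\DC_\mu$ of $\PC_\lambda$ lie in the layer $\Rad^k\PC_\lambda/\Rad^{k+1}\PC_\lambda$, where $k=\ell(\mu)-\ell(\lambda)$.
\end{theo}

\begin{proof}
It suffices to show that $A^{(k)}\subset A^{(1)}A^{(k-1)}$ for $k\ge1$. For letters $a$ and $b$, let $d_{ab}$ be the $\star$-derivation which sends $\zeta_{a+b}$ to $[\zeta_a,\zeta_b]$ and kills the other generators. Let $\nu=\{a_2,\dots,a_l\}$. By Lemma \ref{subst}, the element $([\zeta_a,\zeta_b],\zeta_{a_2},\dots,\zeta_{a_l})$ of $A^{(1)}$ acts as $\nu!\,d_{ab}$ on the words whose letters form $\nu\cup\{a+b\}$. Hence $d_{ab}(A^{(k-1)})\subset A^{(1)}A^{(k-1)}$.

Let $y=(Y_1,\dots,Y_r)\in A^{(k)}$. We argue by induction on the number of $Y_i$ which are single generators. Among the letters of the remaining $Y_i$, choose a letter $a$ of maximal size, occurring in $Y_1$ say. By the Jacobi identity, $Y_1$ is a combination of left-normed brackets which have the same letters and begin with $\zeta_a$. So we may assume that $Y_1=[\cdots[[\zeta_a,\zeta_b],\dots],\dots]$.

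Let $Y_1'$ be obtained by replacing the initial bracket $[\zeta_a,\zeta_b]$ with $\zeta_{a+b}$, and let $y'=(Y_1',Y_2,\dots,Y_r)\in A^{(k-1)}$. By the choice of $a$, the letter $a+b$ occurs once in $Y_1'$, and it occurs in another $Y_i$ only if $Y_i=\zeta_{a+b}$. Thus
$$d_{ab}(y')=y+\sum_{i\ge2,\ Y_i=\zeta_{a+b}}(Y_1',Y_2,\dots,Y_{i-1},[\zeta_a,\zeta_b],Y_{i+1},\dots,Y_r).$$
If $Y_1'=\zeta_{a+b}$, the right-hand side is $jy$ with $1\le j\le n$, and $j$ is invertible. Otherwise, each term of the sum has fewer single generators than $y$, and the induction hypothesis applies.
\end{proof}

\begin{coro}\label{centre}
Assume that $p\nmid|G_n|$ and $n\ge2$.
\begin{itemize}
\item[(a)] The quiver of $A_n$ has one arrow $\lambda\to\mu$ if $\mu$ is obtained from $\lambda$ by replacing a letter $a+b$ with two distinct letters $a$ and $b$. It has no other arrow.
\item[(b)] The centre of $A_n$ is isomorphic to $K^{2|G|+1}$ if $n\ge4$ is even and $G$ has exponent $2$. It is isomorphic to $K^{2|G|}$ otherwise.
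\item[(c)] The algebra $A_n$ is hereditary if and only if $n=2$, or $n=3$ and $|G|=2$.
\end{itemize}
\end{coro}

\begin{proof}
(a) This follows from Theorem \ref{layers} and the value of $c_{\lambda\mu}$ for $\ell(\mu)=\ell(\lambda)+1$.

(b) A central element commutes with the $E_\lambda$, so it lies in $\bigoplus_\lambda KE_\lambda$. The centre is therefore a product of copies of $K$, one for each connected component of the quiver. The sum of the letters is constant on a component, so the $|G|$ vertices with one letter lie in distinct components.

By merging distinct letters, we connect any vertex to one that consists of $m$ copies of a single letter $a$. Suppose that $m\ge2$. If $a=b+c$ with $b\ne c$, split one copy of $a$ and merge $b$ successively with the other copies. The result has larger size than $c$, so it can be merged with $c$, and we reach a vertex with one letter. If $a$ is not a sum of two distinct letters, the vertex is isolated. This happens exactly when $a$ has size $1$, or when $a=(2,1)$ and $\hat G$ has exponent $2$. Counting these vertices gives (b).

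(c) The algebra is hereditary if and only if $c_{\lambda\mu}$ is always the number of paths from $\lambda$ to $\mu$. This holds for $n=2$, where there is no path of length $2$. If $n=3$ and $|G|=2$, a path of length $2$ goes from $\{a+a+b\}$ to $\{a,a,b\}$ for some $a\ne b$, and it is unique, so the condition holds again.

In the other cases there are three distinct letters $a,b,c$ of total size $n$, none of which is the sum of the other two. For $n=3$, take three letters of size $1$. For $n\ge4$, take $(1,1)$, $(1,\chi)$ and $(n-2,1)$ with $\chi\ne1$. There are three paths from $\{a+b+c\}$ to $\{a,b,c\}$, but only two Lyndon words with these letters.
\end{proof}

\subsection{Cartan matrix}
From here on $p$ is arbitrary. We pass to characteristic $p$ through decomposition numbers, as is done in \cite{APW} and \cite[\S8]{Bon}.

\begin{theo}\label{cartan}
For $\lambda,\mu\in\Lambda_{p'}(n)$, we have
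$$[\PC_\lambda:\DC_\mu]=\sum_{\substack{\alpha,\beta\in\Lambda(n)\\ \alpha_{p'}=\lambda,\ \beta_{p'}=\mu}}c_{\alpha\beta}.$$
The Cartan matrix is unitriangular if and only if $p\nmid|G_n|$.
\end{theo}

\begin{proof}
For $p=0$, the formula is Proposition \ref{peirce}. Let $p>0$. All simple modules are defined over the image of $\ZZ[\xi]$, so we may take $K$ to be this finite field. Let $\OC$ be the completion of $\ZZ[\xi]$ at the corresponding prime, and let $F$ be its field of fractions.

Lift a primitive idempotent affording $\PC_\lambda$ to an idempotent $f_\lambda$ of $\OC\Sigma'(G_n)$. The character $\pi_\alpha$ of $F\Sigma'(G_n)$ takes the value $0$ or $1$ on $f_\lambda$. By Proposition \ref{simples}, the value is $1$ exactly when $\alpha_{p'}=\lambda$. So $f_\lambda$ is conjugate in $F\Sigma'(G_n)$ to $\sum_{\alpha_{p'}=\lambda}E_\alpha$. Now $[\PC_\lambda:\DC_\mu]$ is the rank of $f_\mu\OC\Sigma'(G_n)f_\lambda$, and the formula follows from Proposition \ref{peirce} over $F$.

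If $p\nmid|G_n|$, unitriangularity is \eqref{unitri}. Otherwise, let $\lambda$ consist of $n$ copies of $\iota$. There is $\alpha\ne\lambda$ with $\alpha_{p'}=\lambda$. Indeed, we may replace one copy of $\iota$ by $(1,\chi)$ with $\chi$ of order $p$, or $p$ copies by $(p,1)$. So $[\PC_\lambda:\DC_\lambda]\ge2$.
\end{proof}

By \eqref{tau}, the inflation of $\DC_\lambda$ along $\partial:A_{n+1}\to A_n$ is $\DC_{\tau(\lambda)}$. By Theorem \ref{surj}, the inflation $\partial^*\PC_\lambda$ has simple top. So it is a quotient of $\PC_{\tau(\lambda)}$, and it is projective if and only if the two are isomorphic. The next result completes the proof of the Theorem of the introduction.

\begin{theo}\label{stable}
Let $\lambda\in\Lambda_{p'}(n)$ contain $\iota$ exactly $m$ times.
\begin{itemize}
\item[(a)] If $p\nmid|G|(m+1)$, then $\PC_{\tau(\lambda)}\simeq\partial^*\PC_\lambda$. In particular $[\PC_{\tau(\lambda)}:\DC_{\tau(\mu)}]=[\PC_\lambda:\DC_\mu]$ for all $\mu\in\Lambda_{p'}(n)$.
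\item[(b)] If $p$ divides $|G|(m+1)$, then $[\PC_{\tau(\lambda)}:\DC_{\tau(\lambda)}]>[\PC_\lambda:\DC_\lambda]$.
\end{itemize}
\end{theo}

\begin{proof}
The only word of weight $\iota$ is $\iota$ itself. Hence $c_{\tau(\alpha),\tau(\beta)}=c_{\alpha\beta}$, and $c_{\tau(\alpha),\nu}=0$ if $\iota\notin\nu$. Also $\tau(\alpha)_{p'}=\tau(\alpha_{p'})$. Let $X$ be the set of $\alpha\in\Lambda(n+1)$ with $\iota\notin\alpha$ and $\alpha_{p'}=\tau(\lambda)$. Theorem \ref{cartan} gives
$$\dim\PC_{\tau(\lambda)}=\dim\PC_\lambda+\sum_{\alpha\in X}\sum_\beta c_{\alpha\beta},\qquad
[\PC_{\tau(\lambda)}:\DC_{\tau(\lambda)}]\ge[\PC_\lambda:\DC_\lambda]+|X|.$$
So it suffices to show that $X\ne\varnothing$ if and only if $p$ divides $|G|(m+1)$.

If $p=0$, then $X$ is empty. If $p$ divides $|G|$, replace every $\iota$ in $\tau(\lambda)$ by $(1,\chi)$ with $\chi$ of order $p$; this gives an element of $X$. Finally, let $p>0$ be prime to $|G|$. The letters other than $\iota$ which contribute copies of $\iota$ to $\alpha_{p'}$ are the $(p^k,1)$ with $k\ge1$, and each contributes $p^k$ copies. So $X\ne\varnothing$ if and only if $p$ divides $m+1$.
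\end{proof}

\begin{rema}
Thus $\tau$ identifies the Cartan matrix of $A_n$ with a submatrix of that of $A_{n+1}$ if and only if $p\nmid|G_{n+1}|$. For $W_n$, this embedding is established over $\mathbb Q$ in \cite[\S8]{Bon}. The hypothesis $p\nmid|W_n|$ in the introduction of that paper should be read as $p\nmid|W_{n+1}|$, since for $p=n+1$ the embedding fails in the row with $m=n$.
\end{rema}

\section{Numerical results}

Let $G=\{\pm1\}$. The following comparisons with the machine computations reported in \cite{Bon} are not used in the proofs.

For $n=2,3,4,5$, Corollary \ref{cyclic} gives the Loewy lengths $3,5,7,9$ in characteristic $2$. For the same $n$, Corollary \ref{centre} gives centres of dimensions $4,4,5,4$ in characteristic $0$. These are the values of \cite[\S7, \S8]{Bon}.

Write $c$ and $c'$ for the letters of size $c$ with trivial and non-trivial colour. For $n=4$, $p=0$ and $\lambda=\{4\}$, the non-zero Cartan invariants are as follows.
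$$\begin{array}{|c||c|c|c|c|c|c|c|}
\hline
\mu & 4 & 3\,1 & 3'1' & 2\,1\,1 & 2\,1'1' & 2'1\,1' & 1\,1\,1'1'\\
\hline
c_{\lambda\mu} & 1&1&1&1&1&2&1\\
\hline
\end{array}$$
Up to labelling, this is the first row of the Cartan matrix for $n=4$ in \cite[\S9]{Bon}.

\section{Questions}

(1) The algebra $K\Sigma'(G_n)$ is defined for every finite group $G$ \cite{Hs}. What is its Loewy length when $G$ is not abelian? Our proof uses the commutativity of the algebras $B_r$ throughout.

(2) What are the quiver and the centre of $A_n$ when $p$ divides $|G_n|$? Theorem \ref{cartan} gives the composition factors of the projective modules in this case, but not their Loewy layers.

\end{document}
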